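# Particle-antiparticle loops and the second logarithm in the entropy of the 4D charged Einstein-Gauss-Bonnet black hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the logarithmic correction that particle-antiparticle loops make to the entropy of the charged 4D Einstein-Gauss-Bonnet-AdS black hole. Its coefficient is found in closed form for scalar and Dirac fields of any mass and charge. It is exact in the Gauss-Bonnet coupling, the black hole charge and the cosmological constant. It replaces a previously proposed second logarithm, which conflicts with the first law. We also prove sharp lower bounds on the coefficient that use no gravitational field equation. For massless matter, Schwarzschild has the smallest coefficient among all static, axisymmetric, asymptotically flat black holes with one horizon of spherical topology. For conformal scalars and massless Dirac fields the coefficient is also positive in AdS. Finally, we obtain the strong coupling and extremal limits.

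**Keywords:** Black hole entropy, Einstein-Gauss-Bonnet gravity, Heat kernel, Weyl anomaly.

## 1 Introduction

The Gauss-Bonnet density is topological in four dimensions. Glavan and Lin [1] observed that rescaling its coupling by $1/(D-4)$ leaves a finite deformation of the spherical solutions as $D\to4$. The limit was later realized as a scalar-tensor theory with the same static metrics [2]. These metrics had already appeared in gravity with a conformal anomaly [3]. The charged Einstein-Gauss-Bonnet (EGB) black hole in AdS was studied in [4,5], and its entropy is the area term plus one logarithm.

Bousder and Bennai [6] associated the charge of this black hole with particle-antiparticle pairs. They proposed a second logarithm, depending on the charge $Q$ and the cosmological constant $\Lambda$, obtained by integrating the classical first law. We will see that the first law does not allow this term. A second logarithm depending on $Q$ and $\Lambda$ does arise when the pairs are treated as quantum fields, and we determine it.

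The method for one-loop logarithms is well established [7,8]. The closest results are those of David, Godet, Liu and Pando Zayas [9] and of Bobev et al. [10] for Einstein-Maxwell-AdS backgrounds; see also [11]. They rely on the two-derivative field equations. For higher-curvature black holes, recent work [12,13] gives the near-extremal $\log T$ term, which is a different correction. To our knowledge, neither the coefficient of $\log A$ at finite Gauss-Bonnet coupling, Eq. (4.10), nor the bounds (3.7)–(3.10) have been given before. The proof of the bounds adapts the level-set methods of Israel [14] and Stern [15]. It is a static, non-compact counterpart of LeBrun's Weyl estimates on del Pezzo surfaces [16].

Our units set the speed of light, $G_N$, $\hbar$, $k_B$ and $4\pi\varepsilon_0$ to one.

## 2 Charged EGB black hole and matter loops

We start from the action

$$
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\left(R-2\Lambda+\frac{\alpha}{D-4}\mathcal G-F^2\right),\tag{2.1}
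$$

where $\mathcal G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $F^2=F_{\mu\nu}F^{\mu\nu}$. For $D\to4$ and $\Lambda=-3/l^2$, the Euclidean solution is [4]

$$
ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1+\frac{r^2}{2\alpha}\left[1-\sqrt{1+4\alpha\left(\frac{2M}{r^3}-\frac{Q^2}{r^4}-\frac1{l^2}\right)}\right].\tag{2.2}
$$

The period of $\tau$ is $\beta=1/T$. In terms of the outer horizon $r_+$,

$$
M=\frac{r_+^4/l^2+r_+^2+Q^2+\alpha}{2r_+},\qquad
T=\frac{3r_+^4/l^2+r_+^2-Q^2-\alpha}{4\pi r_+(r_+^2+2\alpha)}.\tag{2.3}
$$

We assume $4\alpha<l^2$, $T>0$, and that the square root is positive for $r\ge r_+$. The last condition is automatic for $\alpha\ge0$.

Put $\sigma=\sqrt{1-4\alpha/l^2}$. The effective AdS radius is given by $L^2=l^2(1+\sigma)/2$. We introduce the dimensionless parameters

$$
t=4\pi Tr_+,\quad \rho=\frac{r_+^2}{L^2},\quad \gamma=\frac{\alpha}{\sigma r_+^2},\quad
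\mu=\frac{2M}{\sigma r_+},\quad q=\frac{Q^2}{\sigma r_+^2},\quad \lambda=\frac{r_+^2+2\alpha}{\sigma r_+^2}.\tag{2.4}
$$

With $x=r_+/r\in(0,1]$, the metric function becomes

$$
f=1+\frac{\rho-v(x)}{x^2},\qquad v=\frac{\sqrt p-1}{2\gamma},\qquad p=1+4\gamma y,\qquad y=\mu x^3-qx^4 .\tag{2.5}
$$

Thus $v+\gamma v^2=y$ and $v'=y'/\sqrt p$. The horizon conditions $f=0$ and $df/dr=4\pi T$ give

$$
v(1)=1+\rho,\qquad v'(1)=t+2,\qquad p(1)=\lambda^2,\qquad y'(1)=\lambda(t+2).\tag{2.6}
$$

We describe the pairs by free scalar and Dirac fields of mass $m$ and charge $e$, with vanishing background values. The scalar operator is $-D^2+m^2+\xi R$. We also allow massless spectator vectors. With a proper-time cutoff $\epsilon^2$, and with power divergences absorbed in the couplings, the matter partition function contains the term

$$
\log Z_m\supset C\log\frac{r_+}{\epsilon}.\tag{2.7}
$$

The coefficient is the integrated fourth heat kernel coefficient [8,9,17]:

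$$
C=\big\langle cW^2-a\,\mathcal G-bF^2+B(R)\big\rangle,\qquad
\langle X\rangle\equiv\frac1{16\pi^2}\int d^4x\sqrt g\,X .\tag{2.8}
$$

Here $W^2$ is the square of the Weyl tensor, and $c,a,b,B$ are sums of the entries in Table 1. As usual we omit a total derivative $\Box R$, whose flux at infinity vanishes for (2.2). In AdS we subtract thermal AdS with the same boundary metric. For $\Lambda=0$ we take the fields massless.

| Field | $c$ | $a$ | $b$ | $B(R)$ |
|---|---|---|---|---|
| Real scalar | $1/120$ | $1/360$ | $e^2/12$ | $\frac12\left[m^2+(\xi-\frac16)R\right]^2$ |
| Dirac | $1/20$ | $11/360$ | $2e^2/3$ | $-\frac13m^2R-2m^4$ |
| Vector | $1/10$ | $31/180$ | $0$ | $0$ |

*Table 1: Standard heat kernel data. A charged scalar counts as two real scalars.*

The quantity $C$ is the matter part of what [9] calls the local coefficient. It excludes zero-mode and ensemble terms, as well as loops of the gravitational sector and of the photon that mixes with it. Our matter fields do not mix with that sector at quadratic order, so their contribution is separately defined.

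## 3 Electric potential and Weyl anomaly

Before evaluating $C$ on (2.2), we study $w\equiv\langle W^2\rangle$ for a general static black hole

$$
ds^2=U^2d\tau^2+g_3=U^2(d\tau^2+\hat g).\tag{3.1}
$$

No field equation is imposed on the metric. The exterior is $S^2\times[0,\infty)$, bounded by a smooth horizon where $U=0$ and $|\nabla U|=\kappa=2\pi T>0$. We consider two types of infinity:

- *Flat:* the metric approaches the flat one as $1/r$, with the corresponding decay of derivatives.
- *AdS:* the optical metric $\hat g$ extends smoothly to a boundary sphere of zero mean curvature, as it does for (2.2).

Let $\phi$ be the regular electric potential of a unit test charge on the black hole, with $\phi=0$ at infinity. Its equation $\nabla\cdot(U^{-1}\nabla\phi)=0$ says that $\phi$ is harmonic for $\hat g$. On the horizon it has a constant value $1/r_e$, where $r_e$ is the capacitance. We set $x=r_e\phi$ and $t=2\kappa r_e$. For the EGB black hole $\phi=1/r$ and $r_e=r_+$, so this agrees with Section 2.

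Let $E=|\nabla\phi|/U$ be the field strength, and let $h=|d\phi|_{\hat g}=U^2E$. Gauss's law gives $\oint h\,d\hat A=4\pi$ on each equipotential. By the coarea formula,

$$
\int h^2\,d\hat V=\frac{4\pi}{r_e},\qquad \int x^2h^2\,d\hat V=\frac{4\pi}{3r_e}.\tag{3.2}
$$

The Maxwell field of a charge $Q$ has $F^2=-2Q^2E^2$. The first integral therefore gives $\langle -F^2\rangle=2Q^2/t$.

**We assume that $d\phi\neq0$ outside the horizon.** This is automatic for axisymmetric black holes, and in particular for spherical ones. To prove it, suppose that $d\phi=0$ at a point where $\phi=\phi_0$. By the maximum principle, every component of $\{\phi>\phi_0\}$ reaches the horizon, and every component of $\{\phi<\phi_0\}$ reaches infinity. Both sets are therefore connected. They remain connected in the planar annulus obtained by gluing two copies of the orbit space along the axis.

By unique continuation, $\phi-\phi_0$ begins with a harmonic polynomial of some degree $n\ge2$. In local polar coordinates $(s,\vartheta)$ it is proportional to $s^n\cos n\vartheta$ off the axis, and to $s^nP_n(\cos\vartheta)$ on it. In both cases $2n\ge4$ sectors of alternating sign meet at the point. Joining two positive sectors inside $\{\phi>\phi_0\}$ produces a closed curve that separates two negative sectors. This contradicts connectedness.

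The field is also nonzero on the horizon. Regularity gives $\nabla^2U\to0$ there, so

$$
\nabla\cdot\left[U^{-1}\nabla(U^2+U^3)\right]=(2+3U)\nabla^2U+3|\nabla U|^2\to3\kappa^2>0 .
$$

The maximum principle then bounds $1/r_e-\phi$ below by a positive multiple of $U^2$ near the horizon. Hence $E>0$ there.

We now relate $w$ to the equipotentials. Let $Z$ be the traceless Ricci tensor of $\hat g$. The product metric $d\tau^2+\hat g$ has $W^2=2|Z|^2$, so conformal invariance gives

$$
w=\frac{r_e}{2\pi t}\int|Z|^2\,d\hat V .\tag{3.3}
$$

An equipotential $\Sigma$ has, in the metric $\hat g$, unit normal $n$, second fundamental form $k$, mean curvature $H$ and Gauss curvature $K_\Sigma$. The Bochner formula for $\phi$ and the Gauss equation read

$$
\frac{\hat\Delta h}{h}=|k|^2+|\nabla_\Sigma\log h|^2+\hat R_{nn},\qquad
2K_\Sigma=\hat R-2\hat R_{nn}+H^2-|k|^2 .
$$

Subtracting, and writing $k_0$ for the traceless part of $k$, we obtain

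$$
-3Z_{nn}=2K_\Sigma-\frac{\hat\Delta h}{h}+2|k_0|^2+|\nabla_\Sigma\log h|^2 .\tag{3.4}
$$

Consider first spherical symmetry. Then $\hat g=d\phi^2/h^2+d\Omega^2/h$, so $K_\Sigma=h$ and $\hat\Delta h=h^2h_{\phi\phi}$. It follows that $|Z|^2=\frac32Z_{nn}^2=\frac16h^2(2-h_{\phi\phi})^2$, and

$$
w=\frac1{3t}\int_0^1(2-h_{\phi\phi})^2\,dx.\tag{3.5}
$$

For the EGB black hole $h=f/r^2=(x^2+\rho-v)/r_+^2$, so $2-h_{\phi\phi}=v''$.

In the general case, $d\phi\ne0$ makes the exterior the product of an equipotential with an interval. Each equipotential is therefore a sphere, and $\oint K_\Sigma\,d\hat A=4\pi$. At the horizon, $h\to0$ and the outward optical derivative of $\log h$ tends to $-2\kappa$. At flat infinity $h=O(r^{-2})$, and the boundary terms in Green's identity vanish. At AdS infinity $\partial_nh=-Hh=0$. Multiplying (3.4) by $h$ or by $xh$ and integrating, we find

$$
\begin{aligned}
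-3\int hZ_{nn}\,d\hat V&\ge\frac{8\pi}{r_e}+8\pi\kappa=\frac{4\pi}{r_e}(2+t)&&\text{(flat or AdS)},\\
-3\int xhZ_{nn}\,d\hat V&\ge\frac{4\pi}{r_e}+8\pi\kappa=\frac{4\pi}{r_e}(1+t)&&\text{(flat)}.
\end{aligned}\tag{3.6}
$$

Since $Z$ is traceless, $9Z_{nn}^2\le6|Z|^2$. The Cauchy-Schwarz inequality, with (3.2) and (3.3), now yields

$$
w\ge\frac{(2+t)^2}{3t}\ge\frac83\qquad\text{(flat or AdS)},\tag{3.7}
$$

$$
w\ge4+\frac{(1-t)^2}{t}\qquad\text{(flat)}.\tag{3.8}
$$

Both constants are optimal. Suppose that $w=4$ in the flat case. Then every step is an equality, so $k_0=0$, $h=h(\phi)$ and $Z_{nn}\propto xh$. The first two conditions make $\hat g$ a warped product. Eq. (3.4) then makes $K_\Sigma$ constant on each equipotential, so $\hat g$ is spherically symmetric. The condition $2-h_{\phi\phi}\propto\phi$ and the boundary values give $h=\phi^2(1-r_e\phi)$, which is the Schwarzschild optical metric. Thus $w=4$ exactly for metrics conformal to Schwarzschild.

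For AdS, take $f=1+(1-v)/x^2$ with $v=2x^2\chi(x/\delta)$, where the smooth cutoff $0\le\chi\le1$ vanishes near $0$ and equals $1$ beyond $1$. Then $t=2$, and $v''$ is uniformly bounded and equals $4$ for $x>\delta$. Hence $w\to8/3$ as $\delta\to0$.

The Gauss-Bonnet-Chern theorem, including its boundary term in AdS [9], gives $\langle\mathcal G\rangle=4$ on $\mathbb R^2\times S^2$. For massless fields $B(R)\ge0$. In the flat case we conclude that

$$
\boxed{\;C\ \ge\ 4(c-a)+\frac{c\,(1-t)^2+2bQ^2}{t}\ \ge\ 4(c-a)=C_{\rm Schwarzschild}.\;}\tag{3.9}
$$

For $N_0$ real conformal scalars, $N_{1/2}$ massless Dirac fields and $N_1$ vectors, $B$ vanishes. In AdS we then have

$$
C\ \ge\ \frac{8c}3-4a=\frac{N_0+N_{1/2}-38N_1}{90}.\tag{3.10}
$$

In particular, conformal scalars and massless Dirac fields give a positive coefficient on every black hole in this class, whatever theory of gravity produces it.

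When $R=0$, the bound $w\ge4$ already follows from the familiar identity $W^2-\mathcal G=2R_{\mu\nu}R^{\mu\nu}-\frac23R^2$. The argument above needs no condition on $R$.

## 4 EGB-AdS black hole entropy

### 4.1 The first law and the two logarithms

We use the Hawking temperature (2.3), as in [4–6]. A different classical prescription, with a modified temperature, is discussed in [18]. At fixed $\alpha$ the first law is $dM=TdS+\Phi\,dQ+VdP$, with

$$
\Phi=\frac Q{r_+},\qquad P=\frac3{8\pi l^2},\qquad V=\frac43\pi r_+^3 .
$$

Differentiating the mass in (2.3) gives

$$
dM-\Phi\,dQ-VdP=2\pi T\left(r_++\frac{2\alpha}{r_+}\right)dr_+ .\tag{4.1}
$$

Even when $Q$ and $P$ vary, the only solution is therefore the known one,

$$
S_{cl}=\frac A4+2\pi\alpha\log\frac A{A_0},\qquad A=4\pi r_+^2,\tag{4.2}
$$

with $A_0$ independent of $Q$ and $P$. The extra term in [6] is $-\int\Phi\,dQ/T$ at fixed $r_+$. It is cancelled exactly by $\int(\partial M/\partial Q)_{r_+}dQ/T$, which was left out there.

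We now include the pairs. The entropy is the Legendre transform of $\log Z$ in $\beta$ and $\beta\Phi$. This transform is stationary at the classical values, so the one-loop change of $S(M,Q)$ is $\log Z_m$ evaluated on (2.2) [8]. It remains to compute the integrals in (2.8).

By (3.5), $w=J_1/(3t)$ with $J_1=\int_0^1v''^2dx$. From $v''=y''p^{-1/2}-2\gamma y'^2p^{-3/2}$ one verifies

$$
v''^2=\frac{d}{dx}\left[\frac{5y'y''}{8p}-\frac{\gamma y'^3}{2p^2}\right]+\frac{3y''^2-5y'y'''}{8p}.\tag{4.3}
$$

We also need $J_2=\int_0^1(v'/x)^2dx$. The polynomial $y$ satisfies

$$
3y''^2-5y'y'''=18\mu^2x^2+48qy,\qquad \frac{y'^2}{x^2}=3\mu^2x^2-16qy+2\mu y' .
$$

Integrating with the horizon values (2.6), we obtain

$$
\begin{aligned}
J_1&=\frac94\mu^2I_1+6qI_2+\frac{15(t+2)(\mu-2q)}{4\lambda}-\frac{\gamma(t+2)^3}{2\lambda},\\
J_2&=3\mu^2I_1-16qI_2+\frac\mu\gamma\log\lambda ,
\end{aligned}\tag{4.4}
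$$

where $I_1=\int_0^1x^2dx/p$ and $I_2=\int_0^1y\,dx/p$. The square root of the quartic has disappeared, so no elliptic integral occurs. If $x_j$ are the complex zeros of $p$, partial fractions give

$$
I_1=\sum_j\frac{x_j^2\log(1-1/x_j)}{p'(x_j)},\qquad
I_2=\frac1{4\gamma}\left[1-\sum_j\frac{\log(1-1/x_j)}{p'(x_j)}\right].\tag{4.5}
$$

No zero lies in $[0,1]$, and the logarithms are principal. Repeated zeros and $\gamma=0$ follow by continuity. The points $r_+/x_j$ are the branch singularities of the metric.

Next we write $B(R)=d_0+d_1\,\delta R+d_2\,\delta R^2$, where

$$
\delta R\equiv R+\frac{12}{L^2}=\frac{x^2v''-6xv'+12v}{r_+^2}.\tag{4.6}
$$

A real scalar has $(d_0,d_1,d_2)=(\nu^2/2,\ \eta\nu,\ \eta^2/2)$, with $\eta=\xi-\frac16$ and $\nu=m^2-12\eta/L^2$. A Dirac field has $(4m^2/L^2-2m^4,\ -m^2/3,\ 0)$. The operator in (4.6) annihilates $x^3$ and $x^4$. Hence $\delta R=O(r^{-6})$, which confirms that $\Box R$ has no flux at infinity.

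For a convergent integral, $\langle X\rangle=(r_+^4/t)\int_0^1X\,dx/x^4$. We use the two identities

$$
\frac{r_+^2\,\delta R}{x^4}=\frac d{dx}\left[\frac{v'}{x^2}-\frac{4v}{x^3}\right],\qquad
\frac{r_+^4\,\delta R^2}{x^4}=v''^2+\frac{6v'^2}{x^2}-\frac d{dx}\left[\frac{6v'^2}x-\frac{24vv'}{x^2}+\frac{48v^2}{x^3}\right].
$$

At $x=0$ the first bracket equals $-\mu$ and the second vanishes. Also, by (2.6),

$$
\mu=4y(1)-y'(1)=2+4\rho-t+2\gamma(1+\rho)(2\rho-t).
$$

It follows that

$$
\langle\delta R\rangle=\frac{2\alpha(1+\rho)(2\rho-t)}{\sigma t},\qquad
\langle\delta R^2\rangle=\frac{J_1+6J_2-6(t-2\rho)^2-24(1+\rho)^2}{t}.\tag{4.7}
$$

The two remaining integrals need the subtraction. At large $r$, $f=r^2/L^2+1-\mu r_+/r+O(r^{-2})$. Matching the boundary metrics at $r=r_c$ gives thermal AdS the period $\beta_0=\beta\left[1-\mu r_+L^2/(2r_c^3)+O(r_c^{-4})\right]$. Since $r^2\mathcal G=4\,\partial_r[(f-1)\partial_rf]$,

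$$
\begin{aligned}
\langle\mathcal G\rangle&=\frac1\pi\lim_{r_c\to\infty}\left[4\pi T\beta+\beta\left(\frac{2r_c^3}{L^4}-\frac{\mu r_+}{L^2}\right)-\beta_0\frac{2r_c^3}{L^4}\right]=4,\\
\langle1\rangle&=\frac1{12\pi}\lim_{r_c\to\infty}\left[\beta(r_c^3-r_+^3)-\beta_0r_c^3\right]=\frac{r_+^4(\mu-2\rho)}{6\rho t}.
\end{aligned}\tag{4.8}
$$

Collecting the terms, the entropy has two logarithmic corrections,

$$
\boxed{\;S=\frac A4+2\pi\alpha\log\frac A{A_0}+\frac C2\log\frac A{\epsilon^2}+\dots\;}\tag{4.9}
$$

with

$$
\boxed{\;\begin{aligned}
C=-4a+\frac1t\Big\{&\frac c3J_1+2bQ^2+d_2\left[J_1+6J_2-6(t-2\rho)^2-24(1+\rho)^2\right]\\
&+\frac{2\alpha d_1}{\sigma}(1+\rho)(2\rho-t)+\frac{d_0r_+^4(\mu-2\rho)}{6\rho}\Big\}.
\end{aligned}\;}\tag{4.10}
$$

Here $J_1$ and $J_2$ are given by (4.4) and (4.5). For $\Lambda=0$ the second line is absent. No expansion in $\alpha$, $Q$ or $\Lambda$ has been made.

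The dots in (4.9) stand for the sectors excluded in Section 2 and for the finite part of the matter determinant. That finite part, like $C$ itself, is unchanged when $r_+$, $l$, $\sqrt{|\alpha|}$, $Q$, $1/m$ and $1/e$ are rescaled together. Thus $C$ is the logarithmic coefficient in the scaling regime of [9].

### 4.2 Pressure, coupling and temperature

First we take $\alpha\to0$ at fixed pressure. Then $J_1=12\mu^2-36\mu q+\frac{144}5q^2$, with $\mu=2+4\rho-t$ and $q=1+3\rho-t$. Both expressions in (4.7) vanish, and

$$
w=\frac25\left[2-14\rho+4t+\frac{4(1+\rho+4\rho^2)}t\right],\qquad
\langle R^2\rangle=\frac{48\rho(1+\rho)}t-24\rho .\tag{4.11}
$$

These agree with the Reissner-Nordström-AdS values, Eqs. (3.21) and (3.22) of [9].

Next we take $Q=0$ at arbitrary coupling. Now $I_1=\log\lambda/(6\gamma\mu)$, $\mu=(1+\rho)(1+\lambda)/2$ and $\gamma=(\lambda-1)/(2+2\rho)$. Therefore

$$
w=\frac{(1+\rho)^2}{t}\left[\frac{\lambda+1}{8(\lambda-1)}\log\lambda+\frac{15(\lambda+1)^2}{16\lambda^2}-\frac{9(\lambda-1)(\lambda+1)^3}{32\lambda^4}\right].\tag{4.12}
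$$

For $\Lambda=0$ this expands as $w=4+\frac{52}3\alpha^2/r_+^4+\dots$. The linear term is absent, as it must be, since (3.8) holds for both signs of $\alpha$.

For $\alpha>0$, the pressure is bounded above by $3/(32\pi\alpha)$. As it approaches this value at fixed $r_+$, with $T$ remaining positive, we have $\sigma\to0$ and $\lambda\to\infty$. Hence

$$
w=\frac{(1+\rho)^2}{16\,t}\log\frac1{1-32\pi\alpha P/3}+O(1).\tag{4.13}
$$

For conformal matter the coefficient of the second logarithm thus diverges at the maximal pressure, although $M$, $T$ and $S_{cl}$ stay finite. No finite order of the expansion in $\alpha$ shows this.

Finally we take $T\to0$ at fixed $Q$, $P$ and $\alpha$, approaching a regular extremal solution. Its radius obeys $3r_0^4/l^2+r_0^2=Q^2+\alpha$. We define

$$
z=\frac{r_0^2}2\,\partial_r^2f(r_0)=\frac{1-2\Lambda r_0^2}{1+2\alpha/r_0^2}.\tag{4.14}
$$

Eq. (2.3) gives $r_+=r_0+2\pi Tr_0^2/z+O(T^2)$ and $M=M_0+O(T^2)$.

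Let $X$ be the integrand of (2.8), so that $C/\beta=\frac1{4\pi}\int_{r_+}r^2X\,dr$ after subtraction. The integrand and the subtraction depend on $T$ only through $M$. To first order in $T$, only the lower limit moves. Thus $C=C_1\beta+C_0+O(T)$, with $C_0=-r_0^4X(r_0)/(2z)$. On the extremal horizon,

$$
W^2=\frac{4(1-z)^2}{3r_0^4},\qquad \mathcal G=-\frac{8z}{r_0^4},\qquad F^2=-\frac{2Q^2}{r_0^4},\qquad R=\frac{2(1-z)}{r_0^2},
$$

which leads to

$$
C_0=-4a-\frac{2c}3\,\frac{(1-z)^2}{z}-\frac{bQ^2}{z}-\frac{r_0^4}{2z}\,B\!\left(\frac{2(1-z)}{r_0^2}\right).\tag{4.15}
$$

As in [9], $C_1\beta$ shifts the ground-state energy, and $C_0$ is the local coefficient for the extremal entropy. For conformal matter $C_1=(cJ_1/3+2bQ^2)/(4\pi r_0)>0$, so the logarithm lowers the extremal mass.

The neutral flat remnant, with $r_0^2=\alpha$, has no Einstein counterpart. It has $z=1/3$, and conformal matter gives $C_0=-4a-8c/9$. The same value follows by expanding (4.12), where the terms in $\log3$ cancel from the constant part.

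## 5 Conclusion

The classical first law allows only one logarithm in the entropy of the charged 4D EGB-AdS black hole. Particle-antiparticle loops supply a second one, whose coefficient (4.10) is an explicit function of the charge, the cosmological constant and the Gauss-Bonnet coupling. It reduces to the known Einstein-Maxwell result at $\alpha=0$, and its extremal part is (4.15).

The electric potential also gives the sharp bounds (3.9) and (3.10). They hold in any theory of gravity for the static black holes of Section 3, provided the test electric field has no zero. We proved that axisymmetry guarantees this condition. We have not shown that it can be dropped for black holes without spatial symmetry, and we have not computed the loops of the gravitational sector.
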